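\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Contractions with Well-Separated Eigenvalues\\ and Hadamard's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bickel, Gorkin, Greenbaum, Ransford, Schwenninger and Wegert bounded $\|f(A)\|$, for a contraction $A$ with distinct eigenvalues, in terms of the values of $f$ on the spectrum and the separation constant of the eigenvalues. Their proof rests on Earl's interpolation theorem. We give a short proof that uses only linear algebra, the main step being one application of Hadamard's determinant inequality. It gives a smaller constant, and it bounds the condition number of the eigenvector matrix as well.
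\end{abstract}

\section{Introduction}

\subsection{Motivation}

If $A$ is a contraction and $p$ is a polynomial, then von Neumann's inequality bounds $\|p(A)\|$ by the supremum of $|p|$ over the unit disk $\mathbb{D}$. At the price of a constant, one can often use a smaller set. Crouzeix \cite{Cr04} conjectured that the numerical range $W(A)$ will do, with constant $2$. This was proved in 2026 by Jin and, independently, by Lorist and Schwenninger; see \cite{LS} and the references there.

For the spectrum $\sigma(A)$, no universal constant exists, and the spacing of the eigenvalues matters. Suppose that the $n\times n$ contraction $A$ has distinct eigenvalues $z_1,\dots,z_n\in\mathbb{D}$. Their \emph{pseudohyperbolic distances} and \emph{separation constant} are
\[
\rho_{jk}:=\left|\frac{z_k-z_j}{1-\overline{z_j}z_k}\right|,
\qquad
\delta_A:=\min_j\prod_{k\ne j}\rho_{jk}.
\]
Bickel, Gorkin, Greenbaum, Ransford, Schwenninger and Wegert \cite[Theorem~2.2]{BGGRSW} proved that every bounded holomorphic function $f$ on $\mathbb{D}$ satisfies
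\begin{equation}\label{eqn:main}
\|f(A)\|\le M(\delta_A)\max_{z\in\sigma(A)}|f(z)|,
\qquad
M(\delta):=\Bigl(1/\delta+\sqrt{1/\delta^2-1}\Bigr)^2.
\end{equation}
In particular, the constant is at most $2$ once $\delta_A\ge2\sqrt2/3$. Since the maximum is taken over the spectrum only, this is not a consequence of the solution of Crouzeix's conjecture.

The proof in \cite{BGGRSW} applies von Neumann's inequality to an interpolating function supplied by a theorem of Earl \cite{E70}, and the difficulty lies in that theorem. Earl's function is a multiple of a Blaschke product whose zeros are perturbations of the $z_j$. One has to control the effect of moving all the zeros at once, and then solve a nonlinear system for their positions; see \cite[Section~VII.5]{Ga}.

Another approach to interpolation goes back to Shapiro and Shields \cite{SS} and passes through the Gram matrix of the normalized Szeg\H{o} kernels. It leads to constants of the form
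\begin{equation}\label{eqn:log}
c\,\delta^{-1}\bigl(1-2\log\delta\bigr).
\end{equation}
Petermichl, Treil and Wick \cite{PTW} obtained $c=2e$ in this way, and Wulan and Xu \cite{WX} recently obtained $c=e$. These constants always exceed $2$, so they do not give \eqref{eqn:main}.

\subsection{Main Results}

We prove \eqref{eqn:main} without constructing an interpolating function. Write $A=X\Lambda X^{-1}$, where $\Lambda$ is diagonal and the columns of $X$ are unit vectors. In Theorem~\ref{thm:main}, we show that
\[
\kappa(X):=\|X\|\,\|X^{-1}\|\le C(\delta_A)\le M(\delta_A),
\qquad
C(\delta):=\inf_{q>0}\Bigl(1+\frac1q\Bigr)\delta^{-1-2q},
\]
and \eqref{eqn:main} follows at once. The whole proof is in Section~\ref{sec:proof}. Its main step, Lemma~\ref{lem:key}, bounds $\|X\|$ by estimating a single determinant from below and from above. It needs no Hardy space theory, no induction and no fixed point theorem.

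The closest earlier work is \cite{WX}. For normalized Szeg\H{o} kernels, the bound in Lemma~\ref{lem:key} follows from \cite[Lemma~3.1]{WX}. Wulan and Xu prove that lemma by expanding a characteristic polynomial in principal minors, evaluating the minors by Cauchy's formula, and citing the Dobrushin--Scott--Sokal zero-free criterion for repulsive lattice gases \cite{ScS}. What we add is a direct argument that needs none of these steps and applies to every contraction, together with a choice of $q$ that yields Earl's constant. Examining a resolvent just above the top eigenvalue is in the spirit of the barrier method of \cite{BSS}. Combining an upper Gram bound with a bound on the dual basis is the strategy of \cite{SS}, and our bound on the rows of $X^{-1}$ also appears in \cite[Section~2.1]{BGGRSW}.

In Section~\ref{sec:examples}, which is not needed for the proof, we recover Earl's estimate from Theorem~\ref{thm:main} and test the constants on an example. The example leaves a small gap.

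\begin{question}\label{q:threshold}
What is the infimum of those $\delta$ for which $\delta_A\ge\delta$ implies, in every dimension, that $\|f(A)\|\le2\max_{\sigma(A)}|f|$ for all $f$? It lies between $\frac43\log2\approx0.924$ and $2\sqrt2/3\approx0.943$.
\end{question}

\section{The Spectral Bound via Determinants and Condition Numbers}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $A$ be an $n\times n$ matrix with $\|A\|\le1$ and distinct eigenvalues $z_1,\dots,z_n\in\mathbb{D}$. Let the columns $x_1,\dots,x_n$ of $X$ be corresponding unit eigenvectors. Then
\[
\kappa(X)\le C(\delta_A)\le M(\delta_A),
\]
and the second inequality is strict if $n\ge2$. Consequently, \eqref{eqn:main} holds for every function $f$ defined on $\sigma(A)$.
\end{theorem}

For Hermitian matrices, $P\preceq Q$ means that $Q-P$ is positive semidefinite. We use three standard facts about determinants (see \cite{HJ}):
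\begin{itemize}
\item $\det(I+PQ)=\det(I+QP)$ whenever both products are defined;
\item if $P$ is positive definite and $P\preceq Q$, then $\det P\le\det Q$;
\item if $P$ is positive definite, then $\det P\le\prod_kP_{kk}$ (Hadamard's inequality).
\end{itemize}
Put $b_j(z):=(z-z_j)/(1-\overline{z_j}z)$, so that $|b_j(z_k)|=\rho_{jk}$. Each $b_j(A)$ is a contraction, because $I-\overline{z_j}A$ is invertible and, for every vector $v$,
\[
\|(I-\overline{z_j}A)v\|^2-\|(A-z_jI)v\|^2=(1-|z_j|^2)\bigl(\|v\|^2-\|Av\|^2\bigr)\ge0.
\]

\subsection{Bounds via Determinants}

\begin{lemma}\label{lem:key}
Under the hypotheses of Theorem~\ref{thm:main}, for every $q>0$,
\[
\|X\|^2\le\Bigl(1+\frac1q\Bigr)\delta_A^{-2q}.
\]
\end{lemma}

\begin{proof}
Let $G:=X^*X$. For $t>\|G\|$, the matrices
\[
H:=tI-G\quad\text{and}\quad K:=GH^{-1}
\]
are positive definite. The largest diagonal entry of $K$ depends continuously on $t$. It tends to $0$ as $t\to\infty$, and it tends to $\infty$ as $t$ decreases to $\|G\|$, since $\operatorname{tr}K\ge\|G\|/(t-\|G\|)$. We can therefore fix $t>\|G\|$ and $j$ so that
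\[
K_{jj}=\max_kK_{kk}=q.
\]
Let $D:=\operatorname{diag}(b_j(z_1),\dots,b_j(z_n))$. We estimate $\det(tI-D^*GD)$ in two ways.

\emph{From below.} The contraction $b_j(A)$ annihilates the unit vector $x_j$, so
\[
b_j(A)^*b_j(A)\preceq I-x_jx_j^*.
\]
Multiply by $X^*$ on the left and by $X$ on the right. As $b_j(A)X=XD$, we get $D^*GD\preceq G-gg^*$, where $g:=X^*x_j$ is the $j$th column of $G$. Also $GH^{-1}G=K(tI-H)=tK-G$, and the $(j,j)$ entry of this identity reads $g^*H^{-1}g=tq-1$. Hence
\begin{equation}\label{eqn:below}
\det(tI-D^*GD)\ge\det(H+gg^*)=(1+g^*H^{-1}g)\det H=tq\det H.
\end{equation}

\emph{From above.} Let $E:=(I-DD^*)^{1/2}$, which is diagonal with entries $(1-\rho_{jk}^2)^{1/2}$. Then $tI-DD^*G=H+E^2G=(I+E^2K)H$, so
\begin{equation}\label{eqn:above}
\det(tI-D^*GD)=\det(tI-DD^*G)=\det(I+EKE)\det H.
\end{equation}
Comparing \eqref{eqn:below} with \eqref{eqn:above} and applying Hadamard's inequality gives
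\[
tq\le\det(I+EKE)\le\prod_{k=1}^n\bigl(1+q(1-\rho_{jk}^2)\bigr).
\]
The factor with $k=j$ is $1+q$. For the others, use $1+q(1-s)\le e^{q(1-s)}\le s^{-q}$ with $s=\rho_{jk}^2$. This yields $tq\le(1+q)\delta_A^{-2q}$, and $\|X\|^2=\|G\|<t$.
\end{proof}

\subsection{Bounds via Condition Numbers}

To handle $X^{-1}$, we apply the same lemma to $A^*$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\delta=\delta_A$, and let $y_j^*$ be the $j$th row of $X^{-1}$. For any $f$ defined on $\sigma(A)$,
\begin{equation}\label{eqn:calculus}
f(A)=Xf(\Lambda)X^{-1}=\sum_jf(z_j)\,x_jy_j^*.
\end{equation}
Take $f=B_j:=\prod_{k\ne j}b_k$. Then $B_j(A)=B_j(z_j)x_jy_j^*$ is a contraction and $|B_j(z_j)|\ge\delta$, so $\|y_j\|\le1/\delta$. Thus
\[
(X^{-1})^*=Y\operatorname{diag}(\|y_1\|,\dots,\|y_n\|)
\quad\text{and}\quad
\|X^{-1}\|\le\|Y\|/\delta,
\]
where $Y$ has columns $y_j/\|y_j\|$. These columns are unit eigenvectors of the contraction $A^*$, and $\delta_{A^*}=\delta$. Lemma~\ref{lem:key} therefore applies to both $X$ and $Y$, and gives
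\[
\kappa(X)\le\frac{\|X\|\,\|Y\|}{\delta}\le\Bigl(1+\frac1q\Bigr)\delta^{-1-2q}
\quad\text{for all }q>0.
\]
That is, $\kappa(X)\le C(\delta)$.

If $n=1$, then $\delta=1$ and $C(1)=M(1)=1$. Otherwise $\delta=1/\cosh\tau$ for some $\tau>0$, and $M(\delta)=e^{2\tau}$. Choose $q=1/(e^\tau-1)$, so that $1+1/q=e^\tau$ and $1+2q=\coth(\tau/2)$. Since $\tanh$ is strictly concave on $[0,\infty)$,
\[
\log(1/\delta)=\int_0^\tau\tanh u\,du<\tau\tanh(\tau/2).
\]
Hence $\delta^{-1-2q}<e^\tau$, and $C(\delta)<e^{2\tau}=M(\delta)$.

Finally, \eqref{eqn:calculus} shows that $\|f(A)\|\le\kappa(X)\max_j|f(z_j)|$, which proves \eqref{eqn:main}.
\end{proof}

As $M$ is decreasing and $M(2\sqrt2/3)=2$, we obtain \cite[Corollary~2.3]{BGGRSW}, with an additional conclusion about $X$.

\begin{corollary}\label{cor:two}
If, in Theorem~\ref{thm:main}, $\delta_A\ge2\sqrt2/3$, then $\kappa(X)\le2$, and so $\|f(A)\|\le2\max_{z\in\sigma(A)}|f(z)|$.
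\end{corollary}

Under the same hypothesis, it is shown in \cite{BGGRSW} that some eigenvector matrix has condition number at most $n+2$.

\section{Examples and Applications}\label{sec:examples}

\subsection{Compressions of the Shift}

Let $\Theta$ be a finite Blaschke product with distinct zeros $z_1,\dots,z_n$, and let $S_\Theta$ be the compression of multiplication by $z$ to $H^2\ominus\Theta H^2$. This is a contraction on an $n$-dimensional space, with eigenvalues $z_1,\dots,z_n$. Let $\delta$ be their separation constant. The smallest condition number of an eigenvector matrix of $S_\Theta$ was bounded by $8\delta^{-6}(1-2\log\delta)$ in \cite[Theorem~2.6]{BGGRSW}. Theorem~\ref{thm:main} replaces this by $C(\delta)$, which tends to $1$ as $\delta\to1$. Moreover, for $\delta<1$, the choice $1/q=-2\log\delta$ gives
\begin{equation}\label{eqn:e}
C(\delta)\le e\,\delta^{-1}(1-2\log\delta),
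\end{equation}
which is the constant \eqref{eqn:log} of Wulan and Xu.

These operators also let us reverse the deduction in \cite{BGGRSW}. We use Sarason's theorem \cite{Sar67} in the following form: for each polynomial $p$, there is an $F\in H^\infty$ with $F(z_j)=p(z_j)$ for all $j$ and $\|F\|_\infty=\|p(S_\Theta)\|$.

\begin{corollary}\label{cor:earl}
Let $(z_j)$ be a finite or infinite sequence in $\mathbb{D}$ with $\inf_j\prod_{k\ne j}\rho_{jk}\ge\delta>0$, and let $|w_j|\le1$ for all $j$. Then there is an $F\in H^\infty$ with $F(z_j)=w_j$ for all $j$ and $\|F\|_\infty\le C(\delta)\le M(\delta)$.
\end{corollary}

\begin{proof}
The first $n$ points have separation constant at least $\delta$, and $C$ is nonincreasing. Let $\Theta$ have these points as its zeros, and let $p$ be a polynomial with $p(z_j)=w_j$ for $j\le n$. Theorem~\ref{thm:main} gives $\|p(S_\Theta)\|\le C(\delta)$. Sarason's theorem then solves the first $n$ interpolation conditions with norm at most $C(\delta)$. For an infinite sequence, let $n\to\infty$ and use Montel's theorem.
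\end{proof}

This recovers the norm estimate in Earl's theorem. It does not recover his description of the zeros of the interpolating function.

\subsection{Perturbed Jordan Blocks}

The familiar case of equally spaced eigenvalues shows how much room is left in the constants.

\begin{example}
Fix $u>0$ and $n\ge2$, and put $r=e^{-u/n}$. Define a contraction $J$ by $Je_{k+1}=e_k$ for $1\le k<n$ and $Je_1=r^ne_n$. Its eigenvalues are the zeros of $\Theta(z)=(z^n-r^n)/(1-r^nz^n)$. By rotational symmetry,
\[
\delta_J=(1-r^2)|\Theta'(r)|=\frac{n\sinh(u/n)}{\sinh u}\ge\frac{u}{\sinh u}=:\delta.
\]
For $f(z)=z^{n-1}$ we have $\|f(J)\|=1$, whereas $|f|=e^{-u(1-1/n)}$ on $\sigma(J)$. Letting $n\to\infty$, we see that a constant that can replace $M(\delta_A)$ in \eqref{eqn:main} for all $A$ with $\delta_A\ge\delta$ must be at least $e^u$. Since $e^u\ge2\sinh u=2u/\delta$ and $u\ge\log(1/\delta)$, it must be at least $2\delta^{-1}\log(1/\delta)$. Thus \eqref{eqn:e} has the correct order as $\delta\to0$.

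Furthermore, $e^u>2$ exactly when $\delta<\frac43\log2$. Together with Corollary~\ref{cor:two}, this gives the range stated in Question~\ref{q:threshold}.
\end{example}

\end{document}
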